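# Stationary Navier–Stokes–Coriolis flows in the half space with arbitrary scale-critical data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for the stationary Navier–Stokes equations with the Coriolis force in the three-dimensional half space. We prove that it has a solution for every nonzero speed of rotation and for all boundary data and external forces in scale-critical Besov spaces with $p<4$ and $q<\infty$. The known results require a vanishing normal velocity, together with either small data or fast rotation. If the normal velocity is small and the rotation is fast, the solution is unique among solutions of any size. For $p>4$ the solution map is discontinuous. The main step is a quadratic bound for the interaction between a flow of finite Dirichlet integral and the Taylor columns generated by the normal velocity.

## 1. Introduction

We consider the following problem in $\mathbb R^3_+=\{(x',z): x'\in\mathbb R^2,\ z>0\}$:

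$$
\begin{cases}
-\Delta u+\Omega\, e_3\times u+(u\cdot\nabla)u+\nabla\pi=\operatorname{div}F, & x\in\mathbb R^3_+,\\
\operatorname{div}u=0, & x\in\mathbb R^3_+,\\
u(x',0)=a(x'), & x'\in\mathbb R^2.
\end{cases}\tag{1.1}
$$

The unknowns are the velocity $u=(u_h,u_3)$ and the pressure $\pi$. The speed of rotation $\Omega\in\mathbb R$, the boundary velocity $a=(a_h,a_3)$ and the matrix $F$ are given, and $(\operatorname{div}F)_n=\sum_m\partial_mF_{mn}$. The system is invariant under

$$
(u,a,F,\Omega)\mapsto\big(\lambda u(\lambda\,\cdot),\ \lambda a(\lambda\,\cdot),\ \lambda^2F(\lambda\,\cdot),\ \lambda^2\Omega\big),\qquad\lambda>0.\tag{1.2}
$$

A norm of the data is called scale-critical if (1.2) preserves it. Our purpose is to solve (1.1) for scale-critical data of any size and direction.

We first review the case $\Omega=0$. In $\mathbb R^3$, Kaneko, Kozono and Shimizu [10] proved well-posedness for small forces in critical Besov spaces with $p<3$, and Tsurumi [17] proved ill-posedness for $p>3$. Fujii [8] solved the half-space problem for small critical data by treating $z$ as an evolution variable. For large regular data, the Leray–Hopf method gives solutions of finite Dirichlet integral (see [9]), but it does not give the decay at infinity that a critical space requires. In bounded domains this difficulty is absent, and large rough data were treated by Marušić-Paloka [13] and Kim [11].

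We turn to $\Omega\ne0$. Konieczny and Yoneda [12] showed that, in $\mathbb R^3$, fast rotation compensates for a large force in Fourier–Besov spaces. Dalibard and Prange [7] analysed the linear half-space problem, and Dalibard and Gérard-Varet [6] treated nonlinear boundary layers over a rough wall. The work closest to ours is that of Okazaki [15]. Assuming $a_3=0$, he solved (1.1) in critical spaces for small data and every $\Omega$, and for large data and $|\Omega|\ge\Omega_0(a,F)$. His solutions are unique in a small ball. The case $a_3\neq0$ is not treated there.

**Simplified statement of Theorems 1.1 and 1.2.** *For existence, neither $a_3=0$, nor smallness, nor fast rotation is needed: it is enough that $\Omega\ne0$. If $a_3$ is small, fast rotation makes the solution unique, with no restriction on the size of competing solutions.*

We now fix the notation. Let $\{\Delta_j\}_{j\in\mathbb Z}$ be a radial Littlewood–Paley decomposition in $x'$, with $\Delta_j$ localizing to $2^{j-1}\le|\xi|\le2^{j+1}$, and let $\widetilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$. The *spectrum* of a function is the support of its Fourier transform in $x'$. The norms of $L^p(\mathbb R^2)$, $L^\sigma(0,\infty;L^p(\mathbb R^2))$ and $L^2(\mathbb R^3_+)$ are written $\|\cdot\|_p$, $\|\cdot\|_{\sigma,p}$ and $\|\cdot\|$.

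**Definition 1.** The homogeneous Besov and Chemin–Lerner norms are

$$
\|f\|_{\dot B^\tau_{p,q}}=\big\|2^{j\tau}\|\Delta_jf\|_p\big\|_{\ell^q},\qquad
\|f\|_{\widetilde L^\sigma\dot B^\tau_{p,q}}=\big\|2^{j\tau}\|\Delta_jf\|_{\sigma,p}\big\|_{\ell^q}.
$$

We only use $\tau<2/p$, and we identify $f$ with the distribution $\sum_j\Delta_jf$ (see [2]).

We assume throughout that

$$
1\le p,q,r_0,r<\infty,\qquad p<2r',\qquad \max\{2,r_0\}\le r,\tag{1.3}
$$

where $r'=r/(r-1)$. This is the range of the small-data theorem of [15], and it allows every $p<4$. Put $s=\frac2p+\frac1r-1\in(0,\frac2p)$ and

$$
\mathcal B=\dot B^{\frac2p-1}_{p,q},\qquad
\mathcal F=\widetilde L^{r_0}\dot B^{\frac2p+\frac1{r_0}-2}_{p,q},\qquad
Y^\sigma=\widetilde L^\sigma\dot B^s_{p,q},\qquad X=Y^r+Y^{3r}.
$$

The solution space in [15] is $Y^r$. The second summand accommodates Taylor columns: a normal velocity of large horizontal scale $L$ moves the fluid up to height $|\Omega|L^3$.

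**Definition 2.** A *solution* of (1.1) is a field $u\in C([0,\infty);\mathcal B)\cap X$ with $u(\cdot,0)=a$ that satisfies the equations in the sense of distributions for some $\pi$.

Our first result is the existence theorem.

**Theorem 1.1.** *Assume (1.3). For every $\Omega\ne0$, $a\in\mathcal B$ and $F\in\mathcal F$, problem (1.1) has a solution. If*

$$
\sum_{j\le0}\Big(2^{j(\frac2p-1-\frac2r)}\|\Delta_ja_3\|_p\Big)^q<\infty,\tag{1.4}
$$

*in particular if $a_3=0$, then every solution belongs to $Y^r$. If (1.4) fails, no solution does.*

The second result concerns uniqueness in the whole class of Definition 2.

**Theorem 1.2.** *Assume (1.3). There is $\delta_0>0$, depending only on the exponents, such that the following hold for $a\in\mathcal B$ and $F\in\mathcal F$.*

1. *If $\|a\|_{\mathcal B}+\|F\|_{\mathcal F}\le\delta_0$ and $\Omega\neq0$, then (1.1) has exactly one solution. It satisfies $\sup_z\|u(\cdot,z)\|_{\mathcal B}\le C(\|a\|_{\mathcal B}+\|F\|_{\mathcal F})$, with $C$ independent of $\Omega$.*
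2. *If $\|a_3\|_{\mathcal B}\le\delta_0$, there is $\Omega_0=\Omega_0(a,F)$ such that (1.1) has exactly one solution for $|\Omega|\ge\Omega_0$. If $a_3=0$ and $r>\max\{2,r_0\}$, then $\|u\|_{Y^r}\to0$ as $|\Omega|\to\infty$.*

Finally, the estimate in Theorem 1.2 (1) cannot be extended beyond $p=4$.

**Theorem 1.3.** *Let $4<p_*\le\infty$, $\Omega\ne0$ and $F=0$. There are Schwartz data $a^N$, with $a^N_3=0$ and $a^N\to0$ in $\dot B^{2/p_*-1}_{p_*,1}$, such that (1.1) has exactly one solution $u^N$ for $(p,q,r)=(3,2,2)$, and $u^N\not\to0$ in $L^\infty(0,\infty;\dot B^{2/p_*-1}_{p_*,\infty})$.*

**Remark 1.1.**

1. For $\Omega\neq0$, Theorems 1.1 and 1.2 contain the existence and uniqueness assertions of [15].
2. The space $Y^r$ has to be enlarged when $a_3\ne0$, because (1.4) fails for some arbitrarily small data. For $r=2$ it fails for every Schwartz function $a_3$ with nonzero integral.
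3. For large $a_3$ we prove neither uniqueness nor bounds uniform in $\Omega$. The endpoints $p=4$ and $q=\infty$ are not covered, and Theorem 1.3 does not exclude existence for $p>4$.

Let us describe the proof. As in Calderón [5] and in [11, 13], we write $u=U+v$, where $U$ is a small solution and $\nabla v\in L^2$. There are two obstacles.

The first is that $v$ need not lie in a critical space. Lemma 2.6 shows that any nonzero rotation forces it to.

The second is that the estimate $\||U||v|\|\lesssim\|\nabla v\|$ is unavailable when $U$ contains Taylor columns. We therefore split $a_3$ once more, in a way that depends on the expected size of $\|\nabla v\|$. Here we truncate dyadic blocks by amplitude, as Barker [3] and Albritton and Barker [1] do for the Cauchy problem. The columns of small amplitude stay in $U$. The others are moved to $v$ and controlled by Lemma 2.7, which uses the equation for $v$. Lemmas 2.6 and 2.7 are the main new ingredients.

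In Section 2 we establish the linear and bilinear estimates, the estimates for solutions of finite Dirichlet integral, and two auxiliary lemmas. The theorems are proved in Section 3.

## 2. Preliminaries

By (1.2) and a reflection in $x_2$, we assume from now on that $\Omega=1$. This changes the norms of $\mathcal B$, $\mathcal F$ and $Y^r$ by factors bounded independently of $\Omega$. It preserves the set $X$ and condition (1.4). Implicit constants depend only on the exponents, and $\nabla'$, $\Delta'$, $\operatorname{div}'$ act in $x'$.

### 2.1. Solution formula and estimates for the linear problem

We consider

$$
-\Delta u+e_3\times u+\nabla\pi=\operatorname{div}F,\qquad\operatorname{div}u=0,\qquad u(\cdot,0)=a.\tag{2.1}
$$

The characteristic roots were studied in [7], and bounds like the following are obtained for $a_3=0$ in [15]. We give a direct proof that includes $a_3$.

**Lemma 2.1.** *There are linear operators $\mathcal P$ and $\mathcal G$, commuting with horizontal Fourier multipliers, with the following properties. Let $1\le p,\rho\le\infty$, $\Delta_ja\in L^p$ and $\Delta_jF\in L^\rho L^p$. Then $\Delta_j(\mathcal Pa+\mathcal GF)$ solves (2.1) with data $(\Delta_ja,\Delta_jF)$. It is the only solution in $C([0,\infty);L^p)$ that is tempered in $z$ and has spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$. For $j\ge0$,*

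$$
\|\Delta_j(\mathcal Pa+\mathcal GF)(z)\|_p\lesssim e^{-c2^jz}\|\Delta_ja\|_p+\int_0^\infty e^{-c2^j|z-y|}\|\Delta_jF(y)\|_p\,dy.\tag{2.2}
$$

*For $j\le0$,*

$$
\|\Delta_j\mathcal Pa(z)\|_p\lesssim e^{-c2^{3j}z}\|\Delta_ja_3\|_p+\big(e^{-cz}+2^je^{-c2^{3j}z}\big)\|\Delta_ja_h\|_p,\tag{2.3}
$$

$$
\|\Delta_j\mathcal GF(z)\|_p\lesssim\int_0^\infty\big(2^{2j}e^{-c2^{3j}|z-y|}+e^{-c|z-y|}+2^je^{-c2^{3j}z-cy}\big)\|\Delta_jF(y)\|_p\,dy,\tag{2.4}
$$

$$
\|\Delta_j(\mathcal Pa)_3(z)-\Delta_ja_3\|_p\lesssim(2^j+2^{3j}z)\|\Delta_ja\|_p.\tag{2.5}
$$

*Moreover, $\|\mathcal GF\|_{L^6}\lesssim\|\nabla\mathcal GF\|\le\|F\|$.*

*Proof.* **Step 1: the solution formula.** For the moment let the speed of rotation be $\omega\ge0$. Take the Fourier transform in $x'$, put $k=|\xi|$, use components in the frame $(\xi/k,\xi^\perp/k,e_3)$, and omit hats. With $t_n=u_n'+F_{3n}$ and $\varpi=ik(\pi-F_{33})$, the equations read

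$$
\begin{aligned}
u_1'&=t_1-F_{31}, & t_1'&=k^2u_1-\omega u_2+\varpi+ik(F_{33}-F_{11}),\\
u_2'&=t_2-F_{32}, & t_2'&=k^2u_2+\omega u_1-ikF_{12},\\
u_3'&=-iku_1, & \varpi'&=-ik^3u_3+k^2t_1-k^2(F_{31}+F_{13}).
\end{aligned}
$$

Write this as $\mathbf y'=\mathsf A\mathbf y+\mathsf BF$. The characteristic polynomial $(\lambda^2-k^2)^3+\omega^2\lambda^2$ is even and has no imaginary root. Hence the stable and unstable projections $\Pi_-$ and $\Pi_+$ have rank three.

For a decaying solution with $u(0)=0$, multiplying the momentum equation by $\bar u$ gives

$$
\int_0^\infty(k^2|u|^2+|u'|^2)\,dz\le\int_0^\infty|F|^2\,dz .
$$

With Plancherel's theorem and Sobolev's inequality, this gives the last assertion. For $F=0$ it shows that $\mathbf y\mapsto u$ maps $\operatorname{ran}\Pi_-$ bijectively onto $\mathbb C^3$. We define $\mathcal Pa+\mathcal GF$ by

$$
\mathbf y(z)=e^{z\mathsf A}\mathbf y_0+\int_0^ze^{(z-y)\mathsf A}\Pi_-\mathsf BF(y)\,dy-\int_z^\infty e^{(z-y)\mathsf A}\Pi_+\mathsf BF(y)\,dy,\tag{2.6}
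$$

where $\mathbf y_0\in\operatorname{ran}\Pi_-$ is determined by $u(0)=a$.

The multiplier $\mathsf A$ is bounded on $L^p$ functions with spectrum in a fixed annulus. This gives continuity in $z$. It also shows that a distributional solution with $F=0$ has the form $e^{z\mathsf A}\mathbf y(0)$. If it is tempered, then $\Pi_+\mathbf y(0)=0$, and uniqueness follows.

**Step 2: $k\ge k_0$.** Scaling reduces $(k,\omega)=(k,1)$ to $(1,k^{-2})$. All objects in (2.6) depend smoothly on $\omega$ in the compact interval $[0,k_0^{-2}]$. So the symbols of $\mathcal P$ and $\mathcal G$ are $O(e^{-ckz})$ and $O(e^{-ck|z-y|})$.

**Step 3: $k\le k_0$, with $\omega=1$ and $k_0$ small.** Here $O(k^n)$ denotes matrices analytic in $k$ and vanishing to order $n$ at $0$. Introduce the slow and fast variables

$$
\mathbf s=(u_3+ikt_2,\ \varpi-k^2u_1),\qquad\mathbf f=(u_1,\ u_2-\mathbf s_2,\ t_1,\ t_2).
$$

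We have $\mathbf s_1'=ik^3u_2+k^2F_{12}$ and $\mathbf s_2'=-ik^3u_3-k^2F_{13}$. Therefore

$$
\mathbf s'=k^3\mathsf J\mathbf s+O(k^3)\mathbf f+O(k^2)F,\qquad
\mathbf f'=(\mathsf K+O(k^2))\mathbf f+O(k^2)\mathbf s+O(1)F,
$$

where $\mathsf J\mathbf s=(i\mathbf s_2,-i\mathbf s_1)$ and $\mathsf K\mathbf f=(\mathbf f_3,\mathbf f_4,-\mathbf f_2,\mathbf f_1)$. Note that $\mathsf J^2=I$ and $\mathsf K^4=-I$. The stable line of $\mathsf J$ is parametrized by $\mathbf s_1$, and the stable plane of $\mathsf K$ by $(\mathbf f_1,\mathbf f_2)$.

Since $\mathsf K$ is invertible, the implicit function theorem gives invariant graphs $\mathbf f=O(k^2)\mathbf s$ and $\mathbf s=O(k^3)\mathbf f$ for the unforced system. In the corresponding coordinates, $\mathbf s=\tilde{\mathbf s}+O(k^3)\tilde{\mathbf f}$ and $\mathbf f=\tilde{\mathbf f}+O(k^2)\tilde{\mathbf s}$, the system decouples:

$$
\tilde{\mathbf s}'=k^3(\mathsf J+O(k^2))\tilde{\mathbf s}+O(k^2)F,\qquad
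\tilde{\mathbf f}'=(\mathsf K+O(k^2))\tilde{\mathbf f}+O(1)F,
$$

$$
u=(\tilde{\mathbf f}_1,\ \tilde{\mathbf f}_2+\tilde{\mathbf s}_2,\ \tilde{\mathbf s}_1)+O(k)(\tilde{\mathbf s},\tilde{\mathbf f}).
$$

Let $\mathbf s^*$ and $\mathbf f^*$ be the components of the integral terms of (2.6) in these coordinates. Their kernels are bounded by $Ck^2e^{-ck^3|z-y|}$ and $Ce^{-c|z-y|}$. Up to $O(k)$, the boundary condition is an invertible triangular system for the components $(\mathbf s_0,\mathbf f_0)$ of $\mathbf y_0$. It gives

$$
\mathbf s_0=O(1)\big(a_3,\mathbf s^*(0)\big)+O(k)\big(a_h,\mathbf f^*(0)\big),\qquad
\mathbf f_0=O(1)\big(a,\mathbf s^*(0),\mathbf f^*(0)\big).
$$

These components decay like $e^{-ck^3z}$ and $e^{-cz}$. We obtain (2.3) and (2.4) at the level of symbols. For $F=0$ we also have

$$
u_3(z)-a_3=\tilde{\mathbf s}_1(z)-\tilde{\mathbf s}_1(0)+O(k)a,
$$

which is the symbol bound in (2.5).

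All symbol bounds in Steps 2 and 3 persist under $(k\partial_k)^n$, with a smaller $c$, and the frame is smooth and homogeneous of degree zero. The symbols localized to a dyadic annulus therefore have kernels with the same bounds in $L^1(\mathbb R^2)$. This proves (2.2)–(2.5). ∎

For data $(a,F)\in\mathcal B\times\mathcal F$ we set

$$
h=\sum_{j\le-2}\Delta_ja_3,\qquad f=\mathcal P(a-he_3)+\mathcal GF,\tag{2.7}
$$

and $c_j=2^{j(2/p-1)}\|\Delta_ja\|_p+2^{j(2/p+1/r_0-2)}\|\Delta_jF\|_{r_0,p}$.

**Corollary 2.2.**

1. *Let $t=\frac1\rho-\frac1\sigma$. If $0\le t\le\gamma\le\min\{3t,1,2-\frac3\sigma\}$, then $\mathcal G$ is bounded from $\widetilde L^\rho\dot B^\tau_{\ell,m}$ to $\widetilde L^\sigma\dot B^{\tau+1-\gamma}_{\ell,m}$.*
2. *We have $\|\mathcal P(he_3)\|_{Y^{3r}\cap\widetilde L^\infty\mathcal B}\lesssim\|a_3\|_{\mathcal B}$ and $\|f\|_{Y^r\cap\widetilde L^\infty\mathcal B}\lesssim\|a\|_{\mathcal B}+\|F\|_{\mathcal F}$.*
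3. *If $r>\max\{2,r_0\}$, then $\|f\|_{Y^r}\lesssim\|\min\{1,2^{\theta j}\}c_j\|_{\ell^q}$ for some $\theta>0$.*

*Proof.* By the inequalities of Young and Hölder, the norm of $\mathcal G$ from $L^\rho L^\ell$ to $L^\sigma L^\ell$ on the $j$-th block is at most a constant times

$$
2^{j(t-1)}\quad(j\ge0),\qquad 2^{j(3t-1)}+1+2^{j(1-3/\sigma)}\quad(j\le0).
$$

This gives (1). The bounds for $\mathcal P(he_3)$ follow from (2.3). The $\widetilde L^\infty\mathcal B$ bound for $f$ follows from (2.2), (2.3) and (1) with $\gamma=1/r_0$.

For $j\geq-2$ we have $2^{js}\|\Delta_jf\|_{r,p}\lesssim c_j$. For $j\le-3$, with $t=\frac1{r_0}-\frac1r$,

$$
2^{js}\|\Delta_jf\|_{r,p}\lesssim\big(2^{j/r}+2^{j(1-2/r)}+2^{2jt}+2^{j(1-t)}+2^{j(2-t-3/r)}\big)c_j .
$$

The five coefficients of $j$ are nonnegative, and they are positive if $r>\max\{2,r_0\}$. ∎

### 2.2. Estimates for the bilinear term

We use the following form of the standard product law (compare [2]).

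**Lemma 2.3.** *Let all integrability and summation exponents lie in $[1,\infty]$, and let $\frac1\rho=\frac1{\sigma_1}+\frac1\sigma$. Put $\theta=\max\{0,\frac2{p_1}+\frac2\ell-2\}$. If $s_1<\frac2{p_1}$, $\tau<\min\{\frac2{p_1},\frac2\ell\}$ and $s_1+\tau>\theta$, then*

$$
\|uw\|_{\widetilde L^\rho\dot B^{s_1+\tau-2/p_1}_{\ell,m}}\lesssim\|u\|_{\widetilde L^{\sigma_1}\dot B^{s_1}_{p_1,\infty}}\|w\|_{\widetilde L^\sigma\dot B^\tau_{\ell,m}}.
$$

*Proof.* Normalize both norms on the right to one. Use Bony's decomposition, Hölder's inequality in $z$, and Bernstein's inequality. Below, $(e_j)$ denotes sequences bounded in $\ell^m$.

The part of $u$ below frequency $2^j$ is $O(2^{j(2/p_1-s_1)})$ in $L^{\sigma_1}L^\infty$. This bounds the first paraproduct.

For the second, put $p_2=\max\{p_1,\ell\}$ and $\frac1n=\frac1\ell-\frac1{p_2}$. The part of $w$ below frequency $2^j$ is $O(e_j2^{j(2/p_2-\tau)})$ in $L^\sigma L^n$, while $\|\Delta_ju\|_{\sigma_1,p_2}\lesssim2^{j(2/p_1-2/p_2-s_1)}$.

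Finally, let $\frac1n=\min\{1,\frac1{p_1}+\frac1\ell\}$. A product of two blocks of frequency about $2^k$ is $O(e_k2^{k(\theta-s_1-\tau)})$ in $L^\rho L^n$. Passing to $L^\ell$ at frequency $2^j\lesssim 2^k$ costs $2^{j(2/p_1-\theta)}$, and the sum over $k$ converges. ∎

In all our applications the Littlewood–Paley series of both factors converge in $L^2_{\rm loc}$, so the product is the pointwise one.

Put $\mathcal N(u,w)=-\mathcal G(u\otimes w)$, where $(u\otimes w)_{mn}=u_mw_n$. We call $\widetilde L^\sigma\dot B^\tau_{\ell,m}$ *admissible* if

$$
\sigma\ge2,\qquad\tau<\min\{\tfrac2p,\tfrac2\ell\},\qquad s+\tau>\max\{0,\tfrac2p+\tfrac2\ell-2\}.
$$

The sum and the intersection of two such spaces are also called admissible. By (1.3), the spaces $Y^r$, $Y^{3r}$ and $X$ are admissible, and so is

$$
\mathcal E=\widetilde L^{r_1}\dot B^{1-1/r}_{2,2}\cap\widetilde L^{r_2}\dot B^{1-1/r}_{2,2},\qquad\frac1{r_1}=\frac12-\frac1r,\quad\frac1{r_2}=\frac12-\frac1{3r}.
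$$

**Lemma 2.4.** *For every admissible $E$,*

$$
\|\mathcal N(u,w)\|_E+\|\mathcal N(w,u)\|_E\lesssim\|u\|_X\|w\|_E,\qquad
\|\mathcal N(u,w)\|_{\widetilde L^\infty\mathcal B}\lesssim\|u\|_X\|w\|_X.\tag{2.8}
$$

*Furthermore,*

$$
\|u\otimes w\|\lesssim\|u\|_X\|w\|_{\mathcal E},\qquad\|\mathcal GF\|_{\mathcal E}\lesssim\|F\|,\tag{2.9}
$$

$$
\|u\otimes v\|\lesssim\|u\|_{Y^r}\|\nabla v\|\qquad\text{for }v\in L^6(\mathbb R^3_+).\tag{2.10}
$$

*Proof.* Apply Lemma 2.3 with $(p_1,s_1)=(p,s)$ and $\sigma_1\in\{r,3r\}$. The product loses $1-\frac1r$ derivatives. Corollary 2.2 (1) recovers them, with $\gamma=\frac1r$ and $t\in\{\frac1r,\frac1{3r}\}$. This gives the first bound in (2.8). Since $\widetilde L^2\dot B^0_{2,2}=L^2$, it also gives (2.9). For the second bound in (2.8), take $\sigma=\infty$, $\gamma=\frac2r$ and $t\in[\frac2{3r},\frac2r]$.

For (2.10), interpolate between $\|\Delta_jv\|\lesssim2^{-j}\|\nabla\Delta_jv\|$ and $\|\Delta_jv\|_{\infty,2}\lesssim2^{-j/2}\|\nabla\Delta_jv\|$. This bounds $v$ in $\widetilde L^{r_1}\dot B^{1-1/r}_{2,2}$ by $\|\nabla v\|$, and Lemma 2.3 applies. ∎

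By Lemma 2.1, a distributional solution $u\in X$ whose blocks lie in $C([0,\infty);L^p)$ and take the boundary values $\Delta_ja$ satisfies

$$
u=\mathcal Pa+\mathcal GF+\mathcal N(u,u).\tag{2.11}
$$

Conversely, if $u\in X$ satisfies (2.11), then $u\in\widetilde L^\infty\mathcal B$ and its blocks are continuous in $z$. Since $q<\infty$, it follows that $u\in C([0,\infty);\mathcal B)$. Thus *the solutions of (1.1) are exactly the solutions of (2.11) in $X$.*

**Lemma 2.5.** *Let $E$ be admissible, let $u,\tilde u,w\in X$ and $w_0\in E$, and suppose that $w=w_0+\mathcal N(u,w)+\mathcal N(w,\tilde u)$. Then $w\in E$. If $\|u\|_X+\|\tilde u\|_X$ is small enough, depending on $E$, then $\|w\|_E\le2\|w_0\|_E$.*

*Proof.* Call a field *elementary* if it is a finite sum of terms $\eta(z)\psi(x')$ with $\eta\in C_c^\infty(0,\infty)$ and $\widehat\psi\in C_c^\infty(\mathbb R^2\setminus\{0\})$. Elementary fields belong to $E$ and are dense in $X$. Choose elementary $n$ and $\tilde n$ such that

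$$
S=\mathcal N(u-n,\cdot)+\mathcal N(\cdot,\tilde u-\tilde n)
$$

has norm at most $\frac12$ on both $X$ and $E$. By (2.8),

$$
(I-S)w=w_0+\mathcal N(n,w)+\mathcal N(w,\tilde n)\in E\cap X.
$$

The Neumann series converges in both spaces, so $w\in E$. The bound then follows from (2.8). ∎

### 2.3. Estimates for solutions of finite Dirichlet integral

In this subsection and the next we assume $2<p<2r'$, so that $p<4$.

A *D-solution with force $G\in L^2(\mathbb R^3_+)$* is a solenoidal field $v\in L^6(\mathbb R^3_+)$ with $\nabla v\in L^2$ such that

$$
\int(\nabla v+G-v\otimes v):\nabla\varphi+\int(e_3\times v)\cdot\varphi=0\tag{2.12}
$$

for all solenoidal $\varphi\in C_c^\infty(\mathbb R^3_+)$. No boundary condition is imposed. Taking the curl of the equation, we get

$$
\partial_zv=\operatorname{curl}\operatorname{div}(v\otimes v-\nabla v-G).\tag{2.13}
$$

Let $\varrho(x)=\varrho_1(x')\varrho_2(z)$. Here $\widehat\varrho_1$ is smooth, radial and supported in $|\xi|\le\frac18$, and $\varrho_2\in C_c^\infty(-2,-1)$. We require $\int\varrho=1$ and $\int z\varrho_2=0$. Let $R_k$ be convolution with $2^{3k}\varrho(2^k\cdot)$, and put

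$$
Q_k=R_{k+1}-R_k,\qquad v^k=Q_kv.
$$

The value $R_kv(x)$ involves only points above $x$. Hence $R_k$ acts on functions on $\mathbb R^3_+$ and commutes with derivatives. We have $R_kv=\sum_{l<k}v^l$ in $L^\infty$, and $v-R_kv=\sum_{l\ge k}v^l$ in $H^1$.

Set

$$
\begin{aligned}
d_k={}&2^k\|v-R_kv\|+\|\nabla v^k\|+2^{-k}\|\nabla^2R_kv\|\\
&+2^{-2k}\|\nabla^2Q_k(\nabla v+G)\|+\|\Delta_k\nabla v\|+\|\Delta_kG\|.
\end{aligned}
$$

Extend $v$ evenly and $G$ by zero. The first four terms come from multipliers on $\mathbb R^3$ of size $O(\min\{2^{-k}|\xi|,2^k/|\xi|\})$, applied to $\nabla v$ or $G$. By Plancherel's theorem,

$$
\|d_k\|_{\ell^2}\lesssim\|\nabla v\|+\|G\|,\qquad\big\|2^k\|v^k\|\big\|_{\ell^2}\lesssim\|\nabla v\|.
$$

Fix $0<\delta<\min\{\frac19,\frac2p-\frac12\}$. As in Tao [16], we pass to the frequency envelope $D_k=\sup_l2^{-\delta|k-l|}d_l$. It satisfies

$$
d_k\le D_k\le2^{\delta|k-l|}D_l,\qquad\sum_kD_k^2\lesssim\|\nabla v\|^2+\|G\|^2.
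$$

The next lemma says that $v^k$ varies on a vertical scale of at least $1/\nu_k$, where

$$
\nu_k=2^{3k}+2^{4k}D_k^2.
$$

**Lemma 2.6.** *Every D-solution satisfies*

$$
\|v^k\|_{\infty,2}^2\lesssim2^{-2k}D_k^2\min\{2^k,\nu_k\}.\tag{2.14}
$$

*Consequently $v\in L^\infty L^2\cap L^4(\mathbb R^3_+)\cap X$.*

*Proof.* Put $m_k=\|v^k\|_{\infty,2}$. Since $\|v^k\|\lesssim2^{-k}D_k$,

$$
m_k^2\le2\int|v^k||\partial_zv^k|\lesssim2^{-k}D_k^2.\tag{2.15}
$$

This is the first half of (2.14). It also shows that $L_k=\sum_{l\le k}2^lm_l$ is finite.

Write $v^<=R_kv$ and $v^>=v-v^<$. Then $\|v^>\|\le2^{-k}D_k$, and $\|v^<\|_{L^\infty}\lesssim L_k$ by Bernstein's inequality in $x'$. The Gagliardo–Nirenberg inequality gives

$$
\|\nabla^2(v^<\otimes v^<)\|\lesssim\|v^<\|_{L^\infty}\|\nabla^2v^<\|\lesssim2^kL_kD_k.
$$

By Young's inequality,

$$
\|\nabla^2Q_k(v^<\otimes v^>+v^>\otimes v^<)\|\lesssim2^kL_kD_k,\qquad
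\|\nabla^2Q_k(v^>\otimes v^>)\|_{1,2}\lesssim2^kD_k^2.
$$

Apply $Q_k$ to (2.13) and insert the result in the integral in (2.15). We obtain

$$
m_k^2\lesssim2^{-k}D_k\big(2^{2k}D_k+2^kL_kD_k\big)+2^km_kD_k^2\lesssim D_k^2(2^k+L_k).
$$

Since $2^k+L_k$ increases with $k$, summation gives $L_k\lesssim2^kD_k(2^k+L_k)^{1/2}$. Hence $L_k\lesssim2^k+2^{2k}D_k^2$, which proves (2.14).

By (2.14), $\sum_km_k<\infty$, so $v\in L^\infty L^2$. Ladyzhenskaya's inequality in $x'$ then gives $v\in L^4$. Finally, interpolation gives, with a constant depending on $v$,

$$
\|\Delta_jv\|_{r,2}\le C_v2^{-j(\frac12+\frac1r)}\quad(j\ge0),\qquad
\|\Delta_jv\|_{3r,2}\le C_v2^{-\frac{2j}{3r}}\quad(j<0).
$$

Since $2^{js}\|\Delta_jv\|_{\sigma,p}\lesssim2^{j/r}\|\Delta_jv\|_{\sigma,2}$, the high frequencies of $v$ lie in $Y^r$ and the low frequencies in $Y^{3r}$. ∎

We call an $L^2$ function *band-limited* if its spectrum is a compact subset of $\mathbb R^2\setminus\{0\}$. Let $J_N=\sum_{|j|\le N}\Delta_j$. We now know that $v\otimes v\in L^2$, and clearly $J_Nv\in L^2$. Applying $J_N$ to the equation and using density, we see that *(2.12) holds for all solenoidal band-limited $\varphi\in H^1_0(\mathbb R^3_+)$*. In a pairing with a band-limited field, $v$ is understood as $J_Nv$ with $N$ large.

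We need two solenoidal extensions of boundary data. The first is Hopf's. For a band-limited vector field $b$ on $\mathbb R^2$, put

$$
A[b]=\big((z\eta)'b_h-\eta'\nabla'\Delta'^{-1}b_3,\ \ \eta b_3-z\eta\operatorname{div}'b_h\big).
$$

Here $\eta(z)\in[0,1]$ is smooth, equals $1$ near $0$, vanishes for $z\ge\kappa$, and satisfies $|z\eta'|\le\kappa$. We fix $\kappa=\kappa(b)$ so small that $\|zA[b]\|_{L^\infty}\le\frac18$. Hardy's inequality gives

$$
\big\||A[b]||w|\big\|\le\tfrac14\|\partial_zw\|\qquad\text{if }w(\cdot,0)=0.\tag{2.16}
$$

The second extension consists of columns. Fix a smooth $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For a scalar band-limited $g$ with spectrum in $|\xi|\le1$, put

$$
T_H[\psi]=\Big(-\frac1H\chi'\Big(\frac zH\Big)\nabla'\Delta'^{-1}\psi,\ \ \chi\Big(\frac zH\Big)\psi\Big),\qquad
T[g]=\sum_{j\le0}T_{2^{-3j}}[\Delta_jg].
$$

The field $T[g]$ is solenoidal and has trace $ge_3$. By Plancherel's theorem,

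$$
\|\nabla T[g]\|+\big\||\nabla'|^{-1}T[g]_h\big\|\lesssim\|g\|_{\dot H^{-1/2}}.\tag{2.17}
$$

**Lemma 2.7.** *For such $g$ and every D-solution $v$ with force $G$,*

$$
\Big|\int(v\cdot\nabla v)\cdot T[g]\Big|\lesssim\|g\|_{\dot B^{2/p-1}_{p,\infty}}\big(\|\nabla v\|^2+\|G\|^2\big).
$$

*Proof.* Fix $j\le0$ and let $2^{-j}\le H\le2^{-3j}$. By Lemma 2.6, $v\cdot\nabla v$ is integrable on the slab $\Sigma_H=\mathbb R^2\times(0,H)$. We can therefore define $\Lambda_H\in L^1\cap L^\infty(\mathbb R^2)$ by

$$
\int_{\mathbb R^2}\Lambda_H\psi=\int(v\cdot\nabla v)\cdot T_H[\Delta_j\psi].
$$

Normalize the Besov norm of $g$ to one. It suffices to prove

$$
\Big|\int\Lambda_{2^{-3j}}\,\widetilde\Delta_jg\Big|\lesssim D_j^2.\tag{2.18}
$$

**Step 1: a direct bound.** We claim that, for $\ell\in\{p,18\}$,

$$
\|\Lambda_H\|_{\ell'}\lesssim2^{j(\frac2\ell-1)}D_j^2+D_j\sum_{k<j}2^{\frac{2k}\ell}\|v^k\|_{L^2(\Sigma_H)}.\tag{2.19}
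$$

Let $\|\psi\|_\ell=1$ and $\varphi=T_H[\Delta_j\psi]$. Since $H\ge2^{-j}$,

$$
\|\varphi\|_{\infty,\ell}\lesssim1,\qquad\|\varphi\|_{L^\infty}+2^{-j}\|\nabla\varphi\|_{L^\infty}\lesssim2^{2j/\ell}.
$$

Put $v^<=R_jv$, $v^>=v-v^<$ and $\frac1n=\frac12-\frac1\ell$, and split

$$
v\cdot\nabla v=v^<\cdot\nabla v+v^>\cdot\nabla v^<+v^>\cdot\nabla v^>.
$$

The spectrum of $v^<$ lies in $|\xi|\le2^{j-3}$. So in the first term only the blocks $\Delta_l\nabla v$ with $|l-j|\le2$ contribute. Its pairing with $\varphi$ is $O(D_j\|v^<\|_{L^2(0,H;L^n)})$, and Bernstein's inequality gives the sum in (2.19).

The second term contributes at most a constant times

$$
\|v^>\|\,\|\nabla v^<\|_{2,n}\lesssim2^{-j}D_j\sum_{k<j}2^{2k/\ell}D_k\lesssim2^{j(\frac2\ell-1)}D_j^2.
$$

After integration by parts, the third contributes at most

$$
\|v^>\|^2\|\nabla\varphi\|_{L^\infty}+\|v^>(\cdot,0)\|_2^2\|\varphi\|_{L^\infty}.
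$$

By (2.15), $\|v^>(\cdot,0)\|_2\lesssim2^{-j/2}D_j$. This proves (2.19).

**Step 2: a bound from the equation.** Let $2H\le2^{-3j}$ and $\|\psi\|_2=1$. The field $\varphi=(T_{2H}-T_H)[\Delta_j\psi]$ vanishes near the boundary, so we may use it in (2.12). It satisfies $\|\nabla\varphi\|\lesssim2^jH^{1/2}$ and $\|\varphi_h\|\lesssim2^{-j}H^{-1/2}$. Also $\|\widetilde\Delta_jv\|\lesssim2^{-j}D_j$. Therefore

$$
\|\Lambda_{2H}-\Lambda_H\|_2\lesssim D_j\big(2^jH^{1/2}+2^{-2j}H^{-1/2}\big)\lesssim2^{-2j}H^{-1/2}D_j.\tag{2.20}
$$

**Step 3: the base of the column.** Let $H_0$ be the smallest power of two with $H_0\ge\max\{2^{-j},\nu_j^{-1}\}$. Then $H_0\le2^{-3j}$. For $k\le j$, the slow variation of $D_k$ gives

$$
\nu_k\le2^{3(k-j)}\nu_j.\tag{2.21}
$$

Hence $H_0\min\{2^k,\nu_k\}\lesssim2^{k-j}$, and (2.14) yields $\|v^k\|_{L^2(\Sigma_{H_0})}\lesssim2^{-(k+j)/2}D_k$. Use (2.19) with $\ell=p$, and recall that $\delta<\frac2p-\frac12$. We get

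$$
\|\Lambda_{H_0}\|_{p'}\lesssim2^{j(\frac2p-1)}D_j^2.
$$

Thus $|\int\Lambda_{H_0}\widetilde\Delta_jg|\lesssim D_j^2$. If $H_0=2^{-3j}$, this is (2.18).

**Step 4: the rest of the column.** If $H_0<2^{-3j}$, then $\nu_j\ge2\cdot2^{3j}$, and so $\nu_j\le2\cdot2^{4j}D_j^2$. For dyadic $H\in[H_0,2^{-3j})$, estimate (2.20) becomes

$$
\|\Lambda_{2H}-\Lambda_H\|_2\lesssim D_j^2(H\nu_j)^{-1/2}.
$$

On the other hand, by (2.14) and (2.21), for $k<j$,

$$
\|v^k\|_{L^2(\Sigma_{2H})}\lesssim2^{-k}D_k\min\{1,(H\nu_k)^{1/2}\}\le2^{-k}D_k(H\nu_k)^{1/3}\le2^{-j}D_k(H\nu_j)^{1/3}.
$$

Since $\delta<\frac19$ and $H\nu_j\ge1$, estimate (2.19) with $\ell=18$ gives

$$
\|\Lambda_{2H}-\Lambda_H\|_{18/17}\lesssim2^{-8j/9}D_j^2(H\nu_j)^{1/3}.
$$

Now $\frac34=\frac7{16}\cdot\frac12+\frac9{16}\cdot\frac{17}{18}$. By Hölder's inequality,

$$
\|\Lambda_{2H}-\Lambda_H\|_{4/3}\lesssim2^{-j/2}D_j^2(H\nu_j)^{-1/32}.
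$$

Bernstein's inequality gives $\|\widetilde\Delta_jg\|_4\lesssim2^{j/2}$. Summing over dyadic $H\ge H_0\geq\nu_j^{-1}$, we obtain (2.18). ∎

**Proposition 2.8.** *There are $\varepsilon_1\in(0,1]$ and $C_1\ge1$ with the following property. Let $b$ and $g$ be band-limited, with the spectrum of $g$ in $|\xi|\le1$ and $\|g\|_{\mathcal B}\le\varepsilon_1$. Then every D-solution with force $G$ and trace $b+ge_3$ satisfies*

$$
\|\nabla v\|\le C_1\big(\|G\|+\|g\|_{\dot H^{-1/2}}\big)+K_b,
$$

*where $K_b$ depends only on $b$ and the exponents, and $K_0=0$.*

*Proof.* Put $\beta=b+ge_3$ and $A=A[b]+T[g]$, and take $\varphi=J_N(v-A)$ in (2.12). The term $\int(e_3\times v)\cdot J_Nv$ vanishes by Plancherel's theorem. Let $N\to\infty$ and integrate by parts. There is no contribution from infinity, because $v\in L^4$. We obtain

$$
\begin{aligned}
\|\nabla v\|^2={}&-\int G:\nabla v+\int(\nabla v+G):\nabla A+\int(e_3\times v)\cdot A\\
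&+\int(v\cdot\nabla v)\cdot A+\frac12\int_{\mathbb R^2}\beta_3|\beta|^2.
\end{aligned}
$$

By (2.17), the second and third terms are at most $(\|\nabla v\|+\|G\|)(C\|g\|_{\dot H^{-1/2}}+C_b)$. Since $\|g\|_\infty\lesssim\varepsilon_1$ and $\|g\|_2\lesssim\|g\|_{\dot H^{-1/2}}$, the last term is at most $C\|g\|_{\dot H^{-1/2}}^2+C_b$.

For the fourth term, apply (2.16) to $v-\beta(x')$, and use Lemma 2.7 for $T[g]$. This gives

$$
\Big|\int(v\cdot\nabla v)\cdot A\Big|\le\tfrac14\|\nabla v\|^2+C_b\|\nabla v\|+C\varepsilon_1\big(\|\nabla v\|^2+\|G\|^2\big).
$$

Here $C_b=0$ if $b=0$. The claim follows for small $\varepsilon_1$. ∎

### 2.4. Auxiliary lemmas

The first lemma is the classical Leray–Hopf construction.

**Lemma 2.9.** *Let $\beta$ be band-limited, let $O\subset\mathbb R^3_+$ be a half ball, and let $\Gamma:L^2(O)\to L^2(\mathbb R^3_+)$ be continuous with bounded range. Then there is a D-solution $v$ with trace $\beta$ and force $\Gamma(v|_O)$.*

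*Proof.* Let $v=A[\beta]+w$, with $w\in C_c^\infty(\mathbb R^3_+)$ solenoidal. We have $\int v\otimes w:\nabla w=0$ and $(e_3\times w)\cdot w=0$. By (2.16) and Hardy's inequality, the left side of (2.12), with $\varphi=w$ and $G=\Gamma(v|_O)$, is at least

$$
\tfrac34\|\nabla w\|^2-C_{\beta,\Gamma}\|\nabla w\|.
$$

Brouwer's theorem therefore gives Galerkin approximations with $\|\nabla w\|$ bounded. A subsequence converges weakly, and strongly in $L^2$ on bounded sets. This suffices to pass to the limit in (2.12). ∎

The second lemma provides a small solution adapted to a given size $M$ of $\|\nabla v\|$.

**Lemma 2.10.** *Let $f$ be as in (2.7), and suppose that $\varepsilon=\|a_3\|_{\mathcal B}+\|f\|_{Y^r}$ is sufficiently small. For each $M>0$ there is a band-limited $g=g_M$, with spectrum in $|\xi|\le1$ and with $g_1=0$, such that*

$$
\|g\|_{\mathcal B}\lesssim\varepsilon,\qquad\|g\|_{\dot H^{-1/2}}\lesssim\varepsilon M.\tag{2.22}
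$$

*Moreover, (1.1) with data $(a-ge_3,F)$ has a solution $U_M$ with $\|U_M\|_X\lesssim\varepsilon$ and*

$$
\big\||U_M||v|\big\|\lesssim\varepsilon\,(M+\|G\|)\tag{2.23}
$$

*for every D-solution $v$ with force $G$ and $\|\nabla v\|\le2M$. The constants and the smallness threshold are independent of $M$.*

*Proof.* **Step 1: splitting the data.** For $j\le-2$ put

$$
h_j=\Delta_ja_3,\qquad\mu_j=2^jM^2,\qquad\lambda_j=\varepsilon2^j\mu_j^{-1/2}.
$$

Define $g^j=\widetilde\Delta_j(h_j\mathbf 1_{\{|h_j|>\lambda_j\}})$ if $\mu_j\ge1$, and $g^j=0$ otherwise. The sum $g=\sum_{j\le-2}g^j$ is finite, and it vanishes for $M=1$. We have

$$
\|g^j\|_p\lesssim\|h_j\|_p\le\varepsilon2^{j(1-2/p)},\qquad
\|g^j\|_2^2\lesssim\lambda_j^{2-p}\|h_j\|_p^p\le\varepsilon^2\mu_j^{(p-2)/2}.
$$

The first estimate bounds $g$ in $\mathcal B$. Since $p<4$, the second gives

$$
\|g\|_{\dot H^{-1/2}}^2\lesssim\varepsilon^2M^2\sum_{\mu_j\ge1}\mu_j^{(p-4)/2}\lesssim\varepsilon^2M^2.
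$$

Let $\ell=3p/2<6$. Then

$$
\|h_j-g^j\|_\ell\lesssim\varepsilon2^{j(1-2/\ell)}\mu_j^{-1/6}.\tag{2.24}
$$

Indeed, for $\mu_j\ge1$ the left side is $O(\lambda_j^{1/3}\|h_j\|_p^{2/3})$, and for $\mu_j<1$ we use Bernstein's inequality.

**Step 2: construction of $U_M$.** Put

$$
Z_1=\widetilde L^6\dot B^{\frac2p-\frac12}_{p,q},\qquad Z_2=\widetilde L^6\dot B^{\frac2\ell-\frac13}_{\ell,\infty},\qquad W_0=\mathcal P((h-g)e_3).
$$

By (2.3) and (2.24),

$$
\|W_0\|_{Z_1\cap\widetilde L^\infty\mathcal B}\lesssim\varepsilon,\qquad\|W_0\|_{Z_2}\lesssim\varepsilon M^{-1/3}.
$$

Since $p<4$, we may apply Subsection 2.2 with $r$ replaced by $2$. For that choice, $Z_1$ is the space $Y^{3r}$ and $Z_2$ is admissible. The contraction principle gives $W=W_0+\mathcal N(W,W)$ in $Z_1$. By (2.8) and Lemma 2.5,

$$
\|W\|_{Z_1\cap\widetilde L^\infty\mathcal B}\lesssim\varepsilon,\qquad\|W\|_{Z_2}\lesssim\varepsilon M^{-1/3}.
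$$

We return to the given $r$. Interpolation between $Z_1$ and $\widetilde L^\infty\mathcal B$ shows that $\|W\|_{Y^{3r}}\lesssim\varepsilon$. A second contraction, in $Y^r$, solves

$$
V=f+\mathcal N(W,V)+\mathcal N(V,W)+\mathcal N(V,V),\qquad\|V\|_{Y^r}\lesssim\varepsilon.
$$

Then $U_M=W+V$ solves (2.11) with data $(a-ge_3,F)$.

**Step 3: proof of (2.23).** The part $V$ is handled by (2.10). Put $e_k=2^k\|v^k\|$ and $M'=M+\|G\|$. Then $\|e_k\|_{\ell^2}\lesssim M$ and $\|D_k\|_{\ell^2}\lesssim M'$. By (2.14),

$$
\|v^k\|_{3,2}\le\|v^k\|^{2/3}\|v^k\|_{\infty,2}^{1/3}\lesssim e_k^{2/3}\big(2^{-k/2}D_k^{1/3}+2^{-k/3}D_k^{2/3}\big).
$$

Sort the indices $k$ according to which term is larger. The spectrum of $v^k$ lies in $|\xi|\le2^k$. So we obtain $v=v^{(1)}+v^{(2)}$ with

$$
\|v^{(1)}\|_{\widetilde L^3\dot B^{1/2}_{2,2}}\lesssim M^{2/3}M'^{1/3},\qquad
\|v^{(2)}\|_{\widetilde L^3\dot B^{1/3}_{2,2}}\lesssim M^{2/3}M'^{2/3}.
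$$

Since $\frac12<\frac2p$ and $\frac13<\frac2\ell$, Lemma 2.3 gives

$$
\big\||W||v|\big\|\lesssim\|W\|_{Z_1}M^{2/3}M'^{1/3}+\|W\|_{Z_2}M^{2/3}M'^{2/3}\lesssim\varepsilon M'.\qquad∎
$$

## 3. Proof of Theorems

### 3.1. Proof of Theorem 1.1

**Step 1: existence for $p>2$.** Band-limited Schwartz fields are dense in $\mathcal B$, and elementary fields are dense in $\mathcal F$. Choose such fields $b$ and $F_0$ close to $a$ and $F$. By Corollary 2.2 (2), the number $\varepsilon$ of Lemma 2.10 for the data $(a-b,F-F_0)$ can be made as small as we wish. All smallness requirements below depend only on the exponents.

With $b$ and $F_0$ fixed, choose $M>0$ so that

$$
C_1\|F_0\|+K_b\le M/2.
$$

Let $g$ and $U=U_M$ be given by Lemma 2.10 for the data $(a-b,F-F_0)$. We look for a D-solution $v$ with trace $\beta=b+ge_3$ and force $F_0-U\otimes v-v\otimes U$.

Put $U^{(n)}=U\mathbf 1_{\{|x|<n,\ |U|<n\}}$ and

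$$
S_nv=U^{(n)}\otimes v+v\otimes U^{(n)},\qquad
\Gamma_n(v)=F_0-\min\Big\{1,\frac M{4C_1\|S_nv\|}\Big\}S_nv.
$$

Lemma 2.9 gives a D-solution $v_n$ with trace $\beta$ and force $\Gamma_n(v_n)$. This force has norm at most $\|F_0\|+M/(4C_1)\le M$. By Proposition 2.8 and (2.22),

$$
\|\nabla v_n\|\le\frac M2+\frac M4+C\varepsilon M\le M.
$$

Now (2.23) applies and gives

$$
\|S_nv_n\|\le C\varepsilon M\le\frac M{4C_1}.
$$

Thus the minimum in $\Gamma_n(v_n)$ equals one, and the force is $F_0-S_nv_n$.

The fields $v_n-A[\beta]$ have zero trace and bounded gradients in $L^2$. So a subsequence of $v_n$ converges to some $v$, weakly in $L^6$ and strongly in $L^2$ on bounded sets. Also $U^{(n)}\to U$ in $L^2_{\rm loc}$. Hence $S_nv_n$ converges weakly in $L^2$ to $U\otimes v+v\otimes U$, and $v$ is the required D-solution.

By Lemma 2.6, $u=U+v\in X$. This field solves the equations in (1.1). Its blocks belong to $C([0,\infty);L^p)$ and take the boundary values $\Delta_ja$. So $u$ satisfies (2.11) and is a solution.

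**Step 2: existence for $p\le2$.** Write $X_\ell$ for the space $X$ with $p$ replaced by $\ell$. By Bernstein's inequality and Step 1, there is a solution in $X_{\bar p}$ for some $\bar p\in(2,2r')$.

Suppose that $p\le\ell<\bar p$ and $\frac1\ell-\frac1{\bar p}<\frac14$. Then $X_\ell$ is admissible relative to $\bar p$, and $\mathcal Pa+\mathcal GF\in X_\ell$. Lemma 2.5 gives $u\in X_\ell$. Repeating this finitely many times, we reach $u\in X_p$.

**Step 3: membership in $Y^r$.** Let $u$ be any solution. It satisfies

$$
u=\mathcal P(he_3)+f+\mathcal N(u,u),\qquad f\in Y^r.
$$

By Lemma 2.5 and (2.8), $u\in Y^r$ if and only if $\mathcal P(he_3)\in Y^r$. For all sufficiently negative $j$,

$$
\|\Delta_j\mathcal P(he_3)\|_{r,p}\simeq2^{-3j/r}\|\Delta_ja_3\|_p.
$$

The upper bound follows from (2.3). The lower bound follows from (2.5) on $0<z<c2^{-3j}$, with $c$ small. Hence $\mathcal P(he_3)\in Y^r$ is equivalent to (1.4). ∎

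### 3.2. Proof of Theorem 1.2

By (2.11), every solution is the sum of an element of $Y^r\cap\widetilde L^\infty\mathcal B$ and an element of $Y^{3r}\cap\widetilde L^\infty\mathcal B$. By interpolation and Bernstein's inequality, it remains a solution when $r$ and $p$ are increased within (1.3). In proving uniqueness we may therefore assume $p>2$ and $r>\max\{2,r_0\}$.

**Step 1: reduction to small $\varepsilon$.** Rescale to $\Omega=1$, and let $\varepsilon$ be as in Lemma 2.10. In case (1), Corollary 2.2 (2) gives $\varepsilon\lesssim\delta_0$.

In case (2), the rescaling shifts the sequence $(c_j)$ towards $-\infty$ by $\frac12\log_2|\Omega|+O(1)$. Since $q<\infty$, Corollary 2.2 (3) and dominated convergence give

$$
\|f\|_{Y^r}\to0\qquad(|\Omega|\to\infty).\tag{3.1}
$$

So again $\varepsilon\lesssim\delta_0$ for large $|\Omega|$.

**Step 2: the difference has finite Dirichlet integral.** Nakatsuka [14] uses a step of this kind in exterior domains. Let $U=U_1$ be given by Lemma 2.10. It is a solution with data $(a,F)$. Let $u$ be any solution, and put $w=u-U$. Then

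$$
w=\mathcal N(u,w)+\mathcal N(w,U).
$$

Lemma 2.5 gives $w\in\mathcal E$. By (2.9) and Lemma 2.1, $\nabla w\in L^2$ and $w\in L^6$.

**Step 3: the difference vanishes.** Suppose that $M=\|\nabla w\|>0$, and take $g$ and $U_M$ from Lemma 2.10 for this $M$. The field $w_M=U-U_M$ satisfies

$$
w_M=\mathcal P(ge_3)+\mathcal N(U,w_M)+\mathcal N(w_M,U_M).
$$

By (2.3), $\|\mathcal P(ge_3)\|_{\mathcal E}\lesssim\|g\|_{\dot H^{-1/2}}$. By (2.17), we can write

$$
\Delta T[g]-e_3\times T[g]=\operatorname{div}F_1,\qquad\|F_1\|\lesssim\|g\|_{\dot H^{-1/2}}.
$$

Hence $\mathcal P(ge_3)=T[g]+\mathcal GF_1$, and $\|\nabla\mathcal P(ge_3)\|\lesssim\|g\|_{\dot H^{-1/2}}$. From Lemma 2.5, (2.9) and (2.22) we conclude that $w_M\in L^6$ and

$$
\|w_M\|_{\mathcal E}+\|\nabla w_M\|\lesssim\varepsilon M.
$$

Therefore $v=u-U_M=w+w_M$ is a D-solution with trace $ge_3$ and force

$$
G=-U_M\otimes v-v\otimes U_M\in L^2,
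$$

and $M/2\le\|\nabla v\|\le2M$. By (2.23), $\|G\|\lesssim\varepsilon(M+\|G\|)$, so $\|G\|\lesssim\varepsilon M$. Proposition 2.8 with $b=0$ now gives $\|\nabla v\|\lesssim\varepsilon M$. This is a contradiction for small $\varepsilon$. Thus $u=U$.

**Step 4: the bounds.** We return to the original exponents, keeping the normalization $\Omega=1$. In case (1), the contraction principle in $X$ and (2.8) give a solution with

$$
\|u\|_{\widetilde L^\infty\mathcal B}\lesssim\|a\|_{\mathcal B}+\|F\|_{\mathcal F}.
$$

If $a_3=0$ and $r>\max\{2,r_0\}$, then (3.1) holds, and the contraction principle in $Y^r$ gives a solution with $\|u\|_{Y^r}\le2\|f\|_{Y^r}$ for large $|\Omega|$. In each case this is the unique solution. Both norms are scale-invariant, so the assertions follow. ∎

### 3.3. Proof of Theorem 1.3

We use a transfer from high to low frequencies, as in [4, 17]. Let $\Omega=1$ and $(p,q,r)=(3,2,2)$, and write $Y=Y^2=\widetilde L^2\dot B^{1/6}_{3,2}$. Fix a real $\psi\ne0$ with $\widehat\psi\in C_c^\infty(\mathbb R^2)$. For a small $\eta\in(0,1)$ and large $N$, put

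$$
a^N=\eta N^{1/2}\psi(x')(\cos Nx_1,\ \sin Nx_1,\ 0),\qquad L^N=\mathcal Pa^N.
$$

Then $\|a^N\|_{\dot B^{2/p_*-1}_{p_*,1}}\lesssim N^{2/p_*-1/2}\to0$. In this proof constants may depend on $\psi$.

**Construction.** By (2.2), $\|L^N(z)\|_\ell\lesssim\eta N^{1/2}e^{-cNz}$ for every $\ell$. Hence

$$
\|L^N\|_{\widetilde L^2\dot B^{-1/10}_{5,\infty}}\lesssim N^{-1/10},\qquad
\|zL^N\|_{L^\infty}\lesssim N^{-1/2},\qquad
\|L^N\otimes L^N\|_{L^1(L^1\cap L^3)}\lesssim\eta^2.
$$

The last space embeds in $\widetilde L^1\dot B^{-1/3}_{3,2}$, which $\mathcal G$ maps into $Y$. Together with Lemma 2.3, this gives

$$
\|\mathcal N(L^N,L^N)\|_Y\lesssim\eta^2,\qquad
\|\mathcal N(L^N,w)\|_Y+\|\mathcal N(w,L^N)\|_Y\lesssim N^{-1/10}\|w\|_Y.
$$

The contraction principle yields a solution $u^N=L^N+V^N$ with

$$
\|V^N\|_Y\lesssim\eta^2,\qquad\|V^N-\mathcal N(L^N,L^N)\|_Y\lesssim\eta^4+N^{-1/10}.\tag{3.2}
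$$

**Uniqueness.** Let $u$ be another solution. As in Step 2 of Subsection 3.2, $w=u-u^N$ is a D-solution with zero trace and force $-u^N\otimes w-w\otimes u^N$. Proposition 2.8, Hardy's inequality and (2.10) give

$$
\|\nabla w\|\lesssim(N^{-1/2}+\eta^2)\|\nabla w\|.
$$

So $w=0$.

**Discontinuity.** By (2.6), the symbol of $\mathcal P$ is smooth in $(\xi,\omega)$ near $(\pm e_1,0)$, and its derivatives decay exponentially in $z$. We rescale by $N$ and compare with the Stokes solution at frequency $\pm Ne_1$. This gives

$$
L^N=\eta N^{1/2}\psi\,e^{-Nz}\big((1-Nz)\cos Nx_1,\ \sin Nx_1,\ Nz\sin Nx_1\big)+O(N^{-1})\quad\text{in }L^2(\mathbb R^3_+).
$$

Choose a real $\zeta$ with $\widehat\zeta\in C_c^\infty(\mathbb R^2\setminus\{0\})$ and $\int\psi^2\partial_1\zeta=8$. Put

$$
\varphi=z\chi(z)(-\partial_2\zeta,\partial_1\zeta,0),\qquad\Phi=-\Delta\varphi-e_3\times\varphi.
$$

Testing the equation for $\mathcal N(L^N,L^N)$ with $\varphi$, we find

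$$
\int\mathcal N(L^N,L^N)\cdot\Phi=\int L^N\otimes L^N:\nabla\varphi\ \longrightarrow\ \frac{\eta^2}2\int_0^\infty ye^{-2y}\,dy\int\psi^2\partial_1\zeta=\eta^2.
$$

For large $N$ the spectra of $L^N$ and $\Phi$ are disjoint. By (3.2),

$$
\liminf_{N\to\infty}\int u^N\cdot\Phi\ge\eta^2-C\eta^4>0
$$

if $\eta$ is small. The pairing with $\Phi$ is continuous on $L^\infty(0,\infty;\dot B^{2/p_*-1}_{p_*,\infty})$. Hence $u^N$ does not tend to zero in that space. ∎
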